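\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ug}{\underline g}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A backward dual representation for the quantile hedging of American options in incomplete markets}
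\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the least capital needed to cover an American claim at all times with a prescribed probability. Asset prices are continuous, the market may be incomplete and non-Markovian, and the payoff need be neither continuous nor integrable. The price is the Fenchel transform of the upper value of a stopping game, and we characterize the semimartingale markets in which this holds for all payoffs. We deduce a backward algorithm which contains the one of Bouchard, Bouveret and Chassagneux for Bermudan options. It carries an additional term, without which it does not converge to the American price.
\end{abstract}

\section{Introduction}

The seller of an American option with exercise value $G$ wants a portfolio which stays above $G$ on the whole of $[0,T]$ with probability at least $p$. We look for a dual description of the least initial capital $v(p)$ which makes this possible.

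For European claims, this is the {\sl quantile hedging} problem of F\"ollmer and Leukert \cite{FL}, which Bouchard, Elie and Touzi \cite{BET} recast as a stochastic target problem. Bouchard, Bouveret and Chassagneux \cite{BBC} treated finitely many exercise dates. Their main result \cite[Theorem 2.1]{BBC} states that $v$ is the Fenchel transform of a function given by an explicit backward induction. It requires a complete Markovian diffusion market, Lipschitz coefficients and payoffs, and a bounded Lipschitz risk premium.

Two obstacles stand in the way of a general result. In an incomplete market $v$ need not be convex, even for a European claim, see Leung, Song and Yang \cite{LSY}. Moreover, the American problem is not the limit of the Bermudan ones. We prove that, for every continuous positive payoff and every $p\in(0,1)$, the supremum of all Bermudan prices is strictly smaller than the American price, see Proposition \ref{pr gap}. Between two exercise dates, a seller can gamble his whole wealth. If exercise is possible at any time, he can only gamble its excess over $G$.

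We overcome both obstacles when asset prices are continuous and have no interval of constancy. Theorem \ref{th game} expresses $v$, for any filtration and any predictable payoff, through a stopping game between the seller and the buyer. Theorem \ref{th main} turns this into a backward algorithm. In a Brownian filtration, of any dimension and whatever the number of traded assets, the algorithm is exact for Bermudan options, converges along deterministic grids for continuous payoffs, and gives $v$ for all payoffs by a supremum over grids of stopping times. The conditions on the market are optimal for the game representation, see Proposition \ref{pr sharp}.

The proof does not use the subdifferential analysis and the martingale representation on which \cite{BBC} relies. We first allow the seller to randomize the time at which he gives up, which makes the problem convex. The main step is then to replace this randomization by short, highly leveraged bets, during which the wealth remains above the payoff. Convexification over a short time interval appears, for complete markets and without this running constraint, in \cite{BER,BBC}. Randomized exercise times are familiar from markets with transaction costs \cite{CJ}.

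Let us mention the other works closest to ours. Bouveret and Chassagneux \cite{BC} characterize the Bermudan price by a partial differential equation, and Jiao, Klopfenstein and Tankov \cite{JKT} study loss constraints at finitely many dates. Dumitrescu et al.\ \cite{DESZ} consider weak constraints at all stopping times in a complete Brownian setting, and describe the primal value by a reflected backward equation. Perkki\"o and Trevi\~no-Aguilar \cite{PT} obtain a duality for American options in incomplete markets under convex loss criteria, a class to which the probability of failure does not belong. The duality of \cite{LSY}, which is obtained under additional conditions such as the presence of an independent source of randomness, and the recent papers \cite{BCY,BNP} concern European claims.

\vspace{2mm}
\textbf{Notations:} The space $(\Omega,\Fc_T,(\Fc_t)_{t\le T},\p)$ satisfies the usual conditions, $T>0$ and $\Fc_0$ is trivial. Martingales are taken c\`adl\`ag, $\Tc$ is the set of $[0,T]$-valued stopping times, and $\inf\emptyset=\infty$. For two processes, we write $\{Y\succeq G\}$ for the event $\{Y_t\ge G_t\text{ for all }t\le T\}$. The variable $p$ ranges over $[0,1]$ and $q$ over $\R_+$. The Fenchel transforms of a function $f$ of $p$ and of a function $h$ of $q$ are
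\[
f^\sharp(q):=\sup_{p\in[0,1]}\big(pq-f(p)\big)\,,\qquad h^\sharp(p):=\sup_{q\ge0}\big(pq-h(q)\big)\,.
\]
We refer to \cite{DM} for the general theory of processes.

\section{Problem formulation and main results}

\subsection{Financial market and hedging problem}

Discounted prices are given by a $d$-dimensional semimartingale $X$. We assume throughout that the set $\Mc$ of probability measures $\Q\sim\p$ under which $X$ is a local martingale is not empty. The density process of $\Q$ is denoted by $Z^\Q$. For $y\ge0$, $\Yc(y)$ is the set of non-negative wealth processes $Y=y+\int_0^\cdot\nu^\top\ud X$, with $\nu$ predictable and $X$-integrable. They are supermartingales under each $\Q\in\Mc$.

A {\sl payoff} is a non-negative optional process $G$, each path of which is bounded and upper semicontinuous from the right. Its quantile hedging price is
\begin{equation}\label{eq v}
v(p):=\inf\big\{y\ge0:\ \exists\,Y\in\Yc(y)\text{ s.t. }\p[Y\succeq G]\ge p\big\}\,,\quad p\in(0,1]\,.
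\end{equation}
By the section theorem, the constraint is equivalent to $\p[Y_\tau\ge G_\tau]\ge p$ for all $\tau\in\Tc$. A payoff is {\sl Bermudan} if it vanishes outside a deterministic finite subset of $(0,T]$.

Our condition on the market is
\begin{equation}\tag{C}\label{C}
\text{almost every path of $X$ is continuous and has no interval of constancy.}
\end{equation}
It holds for any It\^o process whose volatility matrix does not vanish.

\begin{rem}
If $X$ is continuous, semicontinuity is only a normalization. Indeed, let $G\ge 0$ be progressively measurable with bounded paths. Replacing its paths by their upper semicontinuous envelopes does not change $\{Y\succeq G\}$. The new process is optional, because the closure of a progressive set is optional \cite[IV.89]{DM}.
\end{rem}

\subsection{Dual formulation as a stopping game}

The seller chooses a time $\sigma\in\Tc$ at which he gives up, and earns $q$ if $\sigma=T$. The buyer chooses a {\sl mixed strategy}, that is, a finite family $\mu=(c_j,\Q_j,\tau_j)_{j}$ with $c_j>0$, $\sum_jc_j=1$, $\Q_j\in\Mc$ and $\tau_j\in\Tc$. We set
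\begin{equation}\label{eq w}
J(q,\mu,\sigma):=q\,\p[\sigma=T]-\sum_jc_j\,\E^{\Q_j}[G_{\sigma\wedge\tau_j}]\,,\qquad
w(q):=\inf_\mu\,\sup_{\sigma\in\Tc}J(q,\mu,\sigma)\,.
\end{equation}
Note that $-G_0\le w(q)\le q$, and that a seller who gives up still pays $G_\sigma$.

\begin{theo}\label{th game}
Let \eqref{C} hold. Then, for every predictable payoff, $v=w^\sharp$ on $(0,1]$.
\end{theo}

In particular, $v$ is convex. The value $v(1)=+\infty$ is allowed. The next result, proved in the Appendix, gives the exact range of validity of this representation.

\begin{prop}\label{pr sharp}
{\rm(a)} The identity $v=w^\sharp$ holds for every payoff if and only if \eqref{C} holds and all martingales are continuous.

{\rm(b)} If $X$ is continuous, it holds for every predictable payoff if and only if \eqref{C} holds.
\end{prop}

\begin{rem}
This does not exclude other dual formulas in particular models with jumps, but no Fenchel representation can hold in all of them. Let $X$ be the stochastic exponential of $R=W+(N^1-N^2)/2$, where the Brownian motion $W$ and the standard Poisson processes $N^1,N^2$ are independent. If $Y=y+\int\phi\,\ud R\ge0$, then $|\phi|\le2Y_-$, $\ud t\times\ud\p$-a.e. Since $\langle R\rangle_t=3t/2$, we get $\E[Y_T^2]\le y^2e^{6T}$. For $G=\1_{\{T\}}$, this gives $v(p)\ge e^{-3T}\sqrt p$. On the other hand $v(1)\le1$, and $v(0+)=0$ because $X_T$ is unbounded. Hence $v$ is not convex.
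\end{rem}

\subsection{Dual backward algorithm}

A {\sl grid} $\pi$ is a finite sequence of stopping times $0=\theta_0\le\dots\le\theta_n=T$. We associate to it
\[
g_i:=G_{\theta_i}\,,\qquad \ug_0:=G_0\,,\qquad \ug_i:=\inf_{\theta_{i-1}\le t\le\theta_i}G_t\quad\text{for }i\ge1\,,
\]
and the random functions of $q$ defined by $w_n(q):=q$ and
\begin{equation}\label{eq algo}
\left\{
\begin{aligned}
\hat w_i&:=(w_i^\sharp\vee g_i)^\sharp\vee(-\ug_i)\,,&&0\le i\le n\,,\\
w_{i-1}(q)&:=\essinf_{\Q\in\Mc}\E^\Q\Big[\hat w_i\big(qZ^\Q_{\theta_{i-1}}/Z^\Q_{\theta_i}\big)\,\Big|\,\Fc_{\theta_{i-1}}\Big]\,,&&1\le i\le n\,.
\end{aligned}
\right.
\end{equation}
We check in the Appendix that $w_i$ and $\hat w_i$ have versions which are non-decreasing and $1$-Lipschitz in $q$, with values in $[-g_i,q]$, and that the second line remains valid for $\Fc_{\theta_{i-1}}$-measurable $q\ge0$. The output of the algorithm is $v_\pi:=\hat w_0^\sharp$. For a deterministic grid $0=t_0<\dots<t_n=T$, we also set
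\[
\omega_\pi:=\max_{1\le i\le n}\ \sup_{t_{i-1}<t<t_i}(G_t-\ug_i)\,.
\]
We can now state our main result.

\begin{theo}\label{th main}
Let \eqref{C} hold and let $G$ be a predictable payoff. The following holds on $(0,1]$.

{\rm(a)} $v_\pi\le v$ for every grid $\pi$.

{\rm(b)} Assume that $\Fc_{t-}=\Fc_t$ for all $t\in(0,T]$. Then, for every deterministic grid,
\[
v\le v_\pi+\sup_{\Q\in\Mc}\E^\Q[\omega_\pi]\,.
\]
Moreover, $v_{\pi_k}\to v$ pointwise along any sequence of deterministic grids such that $\omega_{\pi_k}\to0$ in probability.

{\rm(c)} If all martingales are continuous, then $v=\sup_\pi v_\pi$.
\end{theo}

When all martingales are continuous, optional processes are predictable \cite[Corollary IV.5.7]{RY}, so that (c) covers every payoff.

\begin{rem}
(a) Let $G$ be Bermudan and let $\pi$ be deterministic and contain the exercise dates. Then $\ug_i=0$ and $\omega_\pi=0$. Since $w_0(0)=0=g_0$, we also have $v_\pi=w_0^\sharp$. Theorem \ref{th main}(a)-(b) thus reads
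\[
v=w_0^\sharp\,,\quad\text{with}\quad \hat w_i=\big(w_i^\sharp\vee g_i\1_{\{p>0\}}\big)^\sharp\ \text{ in \eqref{eq algo}}\,.
\]
In the model of \cite{BBC}, $\Mc$ is a singleton and $w_i$ is a function of $(X_{t_i},q)$. Up to the choice of the initial time, we recover \cite[Theorem 2.1]{BBC}. The square integrability imposed there on strategies does not affect $v$, see \cite[Remark 2.1]{BBC}.

(b) If $G$ is continuous, then $\omega_\pi\to0$ as the mesh $|\pi|$ goes to $0$. In the model of \cite{BBC}, with $G_t=g(t,X_t)$ and $g$ Lipschitz, Kolmogorov's criterion gives $0\le v-v_\pi\le C_\gamma|\pi|^\gamma$ for every $\gamma<1/2$, uniformly in $p$.
\end{rem}

\subsection{Examples of application}

Our first application shows that the term $-\ug_i$ in \eqref{eq algo} cannot be replaced by $0$. For a finite set $\bT\subset(0,T]$, let $v^\bT$ be the price of the Bermudan payoff $G\1_\bT$. These prices do not lead to $v$, but to an American version of the success ratio criterion of \cite{FL}. The proof is given in the Appendix.

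\begin{prop}\label{pr gap}
Let \eqref{C} hold and let $G$ be continuous and strictly positive. Then, for all $p\in(0,1)$,
\[
\sup_\bT v^\bT(p)=\inf\Big\{y\ge0:\ \exists\,Y\in\Yc(y)\text{ s.t. }\E\Big[1\wedge\min_{t\le T}\frac{Y_t}{G_t}\Big]\ge p\Big\}<v(p)\,.
\]
\end{prop}

Allowing exercise at time $0$ replaces $v^\bT$ by $G_0\vee v^\bT$, and the gap remains as soon as $v(p)>G_0$. For instance, let $\p\in\Mc$ and $G_t=1+t/T$. The buyer's strategy $(\p,T)$ and the seller's strategies $\sigma=0$, $\sigma=T$ show that $w(q)=(q-2)\vee(-1)$. For $G\1_\bT$ with $T\in\bT$, they give $(q-2)^+$. Therefore $v(p)=1+p$, whereas $v^\bT(p)=2p$.

\vspace{2mm}
Our second application is a closed formula. Consider the Black-Scholes model $X_t=x\exp(\varsigma B_t-\varsigma^2t/2)$, where $B$ is a $\Q$-Brownian motion generating the filtration and $\ud\p/\ud\Q=\exp(\lambda B_T-\lambda^2T/2)$. Assume that $\varsigma>0$ and $0\le\lambda\le\varsigma$, as in the numerical examples of \cite{BBC}. Let $G=[K-X]^+$ or $G=[X-K]^+$, with $K>0$ and $K\ne x$, and let $\eta$ be the first time at which $X=K$. Then
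\begin{equation}\label{eq put}
v\big(\p[\eta>s]\big)=\E^\Q\big[G_T\1_{\{\eta>s\}}\big]\,,\quad 0<s<T\,.
\end{equation}
To see this, let $\sigma^*:=\eta$ on $\{\eta\le s\}$ and $\sigma^*:=T$ elsewhere. Since $G$ is a $\Q$-submartingale, the portfolio replicating $G_{\sigma^*}=G_T\1_{\{\eta>s\}}$ dominates $G$ on $[0,\sigma^*]$. This gives the inequality $\le$.

For the converse, let $\mu$ be the strategy $(\Q,T)$. By Theorem \ref{th game}, it suffices to find $q$ such that $\sigma^*$ maximizes $J(q,\mu,\cdot)$. Postponing $\sigma$ to the next visit of $X$ to $K$, or to $T$ if there is none, leaves $\E^\Q[G_\sigma]$ unchanged. We may thus assume that $X_\sigma=K$ on $\{\sigma<T\}$. When $X_t=K$, the European price is a decreasing function $\varphi(t)$, while $1/Z_t^\Q$ equals $\ell(t):=(K/x)^{\lambda/\varsigma}e^{\lambda(\varsigma-\lambda)t/2}$, which is non-decreasing. For $q:=\varphi(s)/\ell(s)$, the function $f:=\varphi-q\ell$ decreases and vanishes at $s$. As $\sigma\ge\eta$ on $\{\sigma<T\}$,
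\[
J(q,\mu,\sigma)-q+\E^\Q[G_T]=\E^\Q[f(\sigma)\1_{\{\sigma<T\}}]\le\E^\Q[f(\eta)\1_{\{\eta\le s\}}]\,,
\]
with equality for $\sigma=\sigma^*$. This proves \eqref{eq put}.

\section{Proof of the backward dual representation}

In this section, \eqref{C} holds and $G$ is a predictable payoff. We shall use the stability of $\Mc$ under pasting: if $\theta\in\Tc$, $\Q,\Q_1,\dots,\Q_l\in\Mc$, and $a_1,\dots,a_l\ge0$ are $\Fc_\theta$-measurable with sum $1$, then
\begin{equation}\label{eq paste}
Z^\Q_\theta\sum_ja_jZ^{\Q_j}_T/Z^{\Q_j}_\theta\ \text{ is the density of an element of }\Mc\,.
\end{equation}

\subsection{The game and the backward algorithm as lower bounds}

We begin by showing that the seller can give up before his hedge fails.

\begin{lem}\label{le announce}
Let $Y\in\Yc(y)$ satisfy $\p[Y\succeq G]\ge p>0$. Then there exist $\sigma_k\in\Tc$ such that $Y\ge G$ on $[0,\sigma_k]$ and $\liminf_k\p[\sigma_k=T]\ge p$.
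\end{lem}

\begin{proof}
Since $Y$ is continuous, the random set $\Gamma:=\{Y<G\}$ is predictable. Let $\rho$ be its d\'ebut. The predictable set $\Gamma\cap[0,\rho]$ is the graph of a stopping time $\rho'$ with values in $[0,T]\cup\{\infty\}$, which is therefore predictable. We have $y\ge G_0$ because $p>0$, so that $\rho'>0$. Let $\rho_k\uparrow\rho'$, $\rho_k<\rho'$, be an announcing sequence, the filtration being constant after $T$. Set $\sigma_k:=\rho_k\wedge\rho\wedge T$. Then $[0,\sigma_k]$ does not meet $\Gamma$. On $\{Y\succeq G\}$, we have $\rho=\rho'=\infty$, hence $\sigma_k=T$ for $k$ large.
\end{proof}

\begin{prop}\label{pr lower}
On $(0,1]$, we have $v\ge w^\sharp$, and $v\ge v_\pi$ for every grid $\pi$.
\end{prop}

\begin{proof}
Let $Y\in\Yc(y)$ and $\sigma\in\Tc$ be such that $Y\ge G$ on $[0,\sigma]$. By Lemma \ref{le announce}, it suffices to show that $w(q)$ and $\hat w_0(q)$ are at least $q\p[\sigma=T]-y$. For $w$, this follows from $\E^\Q[G_{\sigma\wedge\tau}]\le\E^\Q[Y_{\sigma\wedge\tau}]\le y$.

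For $\hat w_0$, set $P_i:=\p[\sigma=T|\Fc_{\theta_i}]$ and $y_i:=Y_{\sigma\wedge\theta_i}$. We prove by backward induction that
\begin{equation}\label{eq ind}
qP_i-y_i\le w_i(q)\ \text{ for all }q\ge0\,,\ \text{ on }\{\sigma\ge\theta_i\}\,.
\end{equation}
This is clear for $i=n$. If it holds for some $i$, then $y_i\ge w_i^\sharp(P_i)\vee g_i$ on $\{\sigma\ge\theta_i\}$, and therefore
\begin{equation}\label{eq ind2}
qP_i-y_i\le\hat w_i(q)\ \text{ for all }q\ge0
\end{equation}
on this event. If $i\ge1$, \eqref{eq ind2} also holds on $\{\theta_{i-1}\le\sigma<\theta_i\}$, where $P_i=0$ and $y_i\ge G_\sigma\ge\ug_i$. It thus holds on $\{\sigma\ge\theta_{i-1}\}\in\Fc_{\theta_{i-1}}$. We apply it at the point $qZ^\Q_{\theta_{i-1}}/Z^\Q_{\theta_i}$ and take $\E^\Q[\,\cdot\,|\Fc_{\theta_{i-1}}]$. Bayes' rule and the supermartingale property of $Y$ give \eqref{eq ind} for $i-1$. Finally, \eqref{eq ind2} for $i=0$ is the required bound.
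\end{proof}

\subsection{Removing the seller's randomization}

To finitely many stopping times $\sigma_1,\dots,\sigma_m\in\Tc$, not necessarily distinct, we associate
\begin{equation}\label{eq H}
H_t:=\frac1m\sum_{j=1}^mG_{\sigma_j\wedge t}\,,\qquad\xi:=\frac1m\sum_{j=1}^m\1_{\{\sigma_j=T\}}\,.
\end{equation}
One may think of $m$ sellers who pool their wealth and give up one after the other. The next lemma shows that a single seller can do as well as their average. Whenever one of them leaves, he bets his surplus at fair odds.

\begin{lem}\label{le bets}
Let $(H,\xi)$ be as in \eqref{eq H}, $Y\in\Yc(y)$ and $\eps>0$. Then there exists $Y'\in\Yc(y+\eps)$ such that
\[
\p[Y'\succeq G]\ge\E[\xi\1_{\{Y\succeq H\}}]-\eps\,.
\]
\end{lem}

\begin{proof}
Passing to the order statistics, we assume that $0=:\sigma_0\le\sigma_1\le\dots\le\sigma_m$. Let $\kappa$ be the number of $j\ge1$ such that $\sigma_j<T$, and let $a_j:=m/(m-j)$ for $0\le j<m$. Thus $\xi=1/a_\kappa$ if $\kappa<m$, and $\xi=0$ otherwise.

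\textbf{1.} We construct the bets. Given an interval with rational endpoints, the vectors $e$ such that $e^\top X$ is constant on it form a.s.\ a proper subspace of $\R^d$. By Fubini's theorem, there is a deterministic $e$ such that $M:=e^\top X$ has a.s.\ no interval of constancy. For $\delta>0$ and $1\le j<m$, set
\[
\alpha_j:=(\sigma_j+(j-1)\delta)\wedge T\,,\qquad\beta_j:=(\sigma_j+j\delta)\wedge T\,,
\]
so that $\alpha_1\le\beta_1\le\alpha_2\le\cdots$. If $\sigma_j<T$, then $\alpha_j<\beta_j$ for $\delta$ small. We can therefore choose constants $C_\delta$ such that the event
\[
\Omega_\delta:=\Big\{C_\delta\max_{[\alpha_j,\beta_j]}|M-M_{\alpha_j}|>m\ \text{ for all }1\le j\le\kappa\wedge(m-1)\Big\}
\]
satisfies $\p[\Omega_\delta]\to1$ as $\delta\to0$.

We define a continuous process $N$, which depends on $\delta$, starts from $1$ and is constant outside the intervals $[\alpha_j,\beta_j]$. If $N_{\alpha_j}=a_{j-1}$, then $N$ is equal on $[\alpha_j,\beta_j]$ to $a_{j-1}+C_\delta(M-M_{\alpha_j})$, stopped when it reaches $0$ or $a_j$. Otherwise, $N$ is constant on $[\alpha_j,\beta_j]$. Then $N\in\Yc(1)$ and $N\le m$, so that $N$ is a martingale under each $\Q\in\Mc$. On the event $A_\delta:=\Omega_\delta\cap\{\kappa<m,\ N_T>0\}$, the first $\kappa$ bets are won and $N_T=a_\kappa$. Hence
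\begin{equation}\label{eq win}
\1_{A_\delta}=\xi N_T\1_{\Omega_\delta}\,.
\end{equation}

\textbf{2.} We claim that, for every bounded random variable $\zeta$,
\begin{equation}\label{eq mix}
\E[\zeta N_T]\to\E[\zeta]\quad\text{as }\delta\to0\,.
\end{equation}
Fix $\Q\in\Mc$ and let $L_t:=\E^\Q[\zeta/Z^\Q_T|\Fc_t]$. Since $\sigma_j\le\alpha_j$,
\[
\big|\E[\zeta(N_T-1)]\big|=\Big|\sum_{j=1}^{m-1}\E^\Q\big[(N_{\beta_j}-N_{\alpha_j})(L_{\beta_j}-L_{\sigma_j})\big]\Big|\le m\sum_{j=1}^{m-1}\E^\Q|L_{\beta_j}-L_{\sigma_j}|\,.
\]
This goes to $0$, because $L$ is right-continuous and uniformly integrable under $\Q$.

\textbf{3.} We now build the hedge. Set $D:=Y-H$, $\Delta_j(t):=N_{t\wedge\beta_j}-N_{t\wedge\alpha_j}$ and
\[
V_t:=y+\sum_{j=0}^{m-1}a_j\big(Y_{t\wedge\sigma_{j+1}}-Y_{t\wedge\sigma_j}\big)+\sum_{j=1}^{m-1}D_{\sigma_j}\Delta_j(t)\,.
\]
As $D_{\sigma_j}$ is $\Fc_{\alpha_j}$-measurable, $V-y$ is a stochastic integral with respect to $X$. The paths of $D$ are lower semicontinuous from the right, so that
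\[
\eta_\delta:=\max_{j\le m}\ \sup\big\{D_{\sigma_j}-D_t:\ \sigma_j\le t\le(\sigma_j+m\delta)\wedge T\big\}\downarrow0\quad\text{a.s., as }\delta\downarrow0\,.
\]
Let us work on $A_\delta\cap\{Y\succeq H\}$ and fix $t\le T$. Since $\sigma_{\kappa+1}=T$, we have $t\in[\sigma_k,\sigma_{k+1}]$ for some $k\le\kappa$. On $[\sigma_j,\sigma_{j+1}]$, the increments of $G$ are $a_j$ times those of $H$. Moreover, $H_0=G_0$ and $\Delta_j(t)=0$ for $j>k$. A summation by parts gives
\[
V_t-G_t=a_kD_t-\sum_{j=1}^kb_jD_{\sigma_j}\,,\quad\text{where }b_j:=a_j-a_{j-1}-\Delta_j(t)\,.
\]
The $b_j$ are non-negative and $\sum_{j=1}^kb_j=a_k-N_t\le m$. The $j$-th bet being won, $b_j>0$ implies $\sigma_j\le t<\beta_j$, hence $D_{\sigma_j}\le D_t+\eta_\delta$. It follows that
\[
V_t-G_t\ge N_tD_t-m\eta_\delta\ge-m\eta_\delta\,.
\]

\textbf{4.} Let $Y'$ be the continuous process $V+\eps$, stopped when it reaches $0$. Then $Y'\in\Yc(y+\eps)$. On $A_\delta\cap\{Y\succeq H\}\cap\{m\eta_\delta<\eps\}$, Step 3 shows that $V+\eps>G\ge0$ on $[0,T]$, so that $Y'\succeq G$. By \eqref{eq win},
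\[
\p[Y'\succeq G]\ge\E[\xi\1_{\{Y\succeq H\}}N_T]-m\,\p[\Omega_\delta^c]-\p[m\eta_\delta\ge\eps]\,.
\]
We conclude by \eqref{eq mix}, taking $\delta$ small.
\end{proof}

\subsection{The game as an upper bound}

We need the super-hedging theorem for a family of random variables which is not known to come from a process. The proof is recalled in the Appendix.

\begin{lem}\label{le super}
For each $\tau\in\Tc$, let $h(\tau)\ge0$ be $\Fc_\tau$-measurable, with $h(\tau)=h(\tau')$ a.s.\ on $\{\tau=\tau'\}$. If $\E^\Q[h(\tau)]\le y<\infty$ for all $(\Q,\tau)\in\Mc\times\Tc$, then there exists $Y\in\Yc(y)$ such that $Y_\tau\ge h(\tau)$ a.s.\ for all $\tau\in\Tc$.
\end{lem}

Since $G$ is irregular, we cannot pass to the limit in the seller's stopping times. We take limits of the claims \eqref{eq H} instead, and then come back to finite averages. This is possible because all these claims are controlled by their values along one sequence of stopping times.

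\begin{prop}\label{pr upper}
If $G$ is bounded by a constant, then $v(p')\le w^\sharp(p)$ for $0<p'<p\le1$.
\end{prop}

\begin{proof}
Set $y:=w^\sharp(p)$. It is finite and non-negative, since $q-\|G\|_\infty\le w(q)\le q$.

\textbf{1.} We endow $\R\times\prod_{\tau\in\Tc}L^2(\Fc_\tau,\p)$ with the product of the weak topologies. Let $\mathcal C$ be the set of points $(\E[\xi],(H_\tau)_{\tau\in\Tc})$, with $(H,\xi)$ as in \eqref{eq H}, and let $\mathcal K$ be its closure. The set $\mathcal K$ is compact by Tychonoff's theorem, and convex because $\mathcal C$ is stable under taking midpoints. Its elements $(r,h)$ satisfy $0\le h(\tau)\le\|G\|_\infty$ and $h(\tau)=h(\tau')$ on $\{\tau=\tau'\}$. By this uniform bound, each map $(r,h)\mapsto\E^\Q[h(\tau)]$ is continuous on $\mathcal K$. We claim that some $(r,h)\in\mathcal K$ satisfies
\begin{equation}\label{eq feas}
r\ge p\quad\text{and}\quad\E^\Q[h(\tau)]\le y\ \text{ for all }(\Q,\tau)\in\Mc\times\Tc\,.
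\end{equation}
Otherwise, by compactness, these constraints are already incompatible for finitely many pairs $(\Q_j,\tau_j)$. The image of $\mathcal K$ by $(r,h)\mapsto(p-r,(\E^{\Q_j}[h(\tau_j)]-y)_j)$ is then a compact convex set which does not meet the closed negative orthant. By separation, there are $q,c_j\ge0$ and $\gamma>0$ such that
\[
q(p-r)+\sum_jc_j\big(\E^{\Q_j}[h(\tau_j)]-y\big)\ge\gamma\quad\text{on }\mathcal K\,.
\]
The value $r=1$ is attained on $\mathcal K$, so the $c_j$ do not all vanish. We normalize their sum to $1$ and obtain a mixed strategy $\mu$. Taking $m=1$ in \eqref{eq H} gives $J(q,\mu,\sigma)\le pq-y-\gamma$ for all $\sigma\in\Tc$. Hence $w^\sharp(p)\ge y+\gamma$, a contradiction.

\textbf{2.} Let $(r,h)$ satisfy \eqref{eq feas} and let $Y\in\Yc(y)$ be given by Lemma \ref{le super}. For $\eps>0$, set $\rho_0:=0$ and
\[
\rho_{k+1}:=\inf\{t\ge\rho_k:\ G_t\ge G_{\rho_k}+\eps\ \text{ or }\ Y_t\le Y_{\rho_k}-\eps\}\wedge T\,.
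\]
If $\rho_{k+1}<T$, one of the two inequalities holds at $\rho_{k+1}$, by upper semicontinuity from the right. The second one holds for finitely many $k$ only, since $Y_{\rho_k}$ converges. As $G$ is bounded, we deduce that a.s.\ $\rho_k=T$ for $k$ large. Fix $k_0$ such that $\p[\rho_{k_0}<T]\le\eps$.

For any $\sigma\in\Tc$ and $t\in[\rho_k,\rho_{k+1})$, we have $G_{\sigma\wedge t}\le G_{\sigma\wedge\rho_k}+\eps$. Therefore every $H$ of the form \eqref{eq H} satisfies
\begin{equation}\label{eq equi}
H_t-Y_t\le H_{\rho_k}-Y_{\rho_k}+2\eps\quad\text{for }t\in[\rho_k,\rho_{k+1})\,.
\end{equation}

\textbf{3.} We project $\mathcal C$ on its first coordinate and on those indexed by $\rho_0,\dots,\rho_{k_0}$. The norm closure of this projection is convex, hence weakly closed, and so it contains the projection of $(r,h)$. Since $h(\rho_k)\le Y_{\rho_k}$, we can find $(H,\xi)$ as in \eqref{eq H} such that
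\[
\E[\xi]\ge p-\eps\quad\text{and}\quad\p[H_{\rho_k}\le Y_{\rho_k}+\eps\text{ for all }k\le k_0]\ge1-\eps\,.
\]
By \eqref{eq equi}, $\p[Y+3\eps\succeq H]\ge1-2\eps$. Lemma \ref{le bets}, applied to $Y+3\eps$, gives $v(p-4\eps)\le y+4\eps$ for $\eps$ small. As $v$ is non-decreasing, the result follows by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th game}]
For $b>0$, let $v^b$ and $w^b$ be associated to the payoff $G\wedge b$, and set $\bar v:=\sup_b(w^b)^\sharp$. We have $w^b\ge w$, so that $0\le\bar v\le w^\sharp\le v$ by Proposition \ref{pr lower}. It remains to prove that
\begin{equation}\label{eq trunc}
v=\bar v\quad\text{on }(0,1]\,.
\end{equation}
Let $0<p'<p''<p<1$ and let $b$ satisfy $\p[\sup_tG_t>b]\le p''-p'$. By Proposition \ref{pr upper},
\[
v(p')\le v^b(p'')\le(w^b)^\sharp(p)\le\bar v(p)\,.
\]
The first inequality shows that $v$ is finite on $(0,1)$. The convex function $\bar v$ is thus finite and continuous on $(0,1)$, and letting $p\downarrow p'$ gives \eqref{eq trunc} on this interval.

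We turn to $p=1$. If $\mu$ consists of the single pair $(\Q,\tau)$, then, for the payoff $G\wedge b$ and any $\sigma\in\Tc$,
\[
q-J(q,\mu,\sigma)=\E\big[q\1_{\{\sigma<T\}}+Z^\Q_T(G_{\sigma\wedge\tau}\wedge b)\big]\ge\E\big[q\wedge\big(Z^\Q_T(G_\tau\wedge b)\big)\big]\,.
\]
Letting $q,b\to\infty$, we get $\bar v(1)\ge\sup_{\Q,\tau}\E^\Q[G_\tau]$. The right-hand side is at least $v(1)$, by Lemma \ref{le super} and the section theorem.
\end{proof}

\subsection{Conclusion of the proof}

It remains to compare the algorithm with the game. The next lemma extracts from \eqref{eq algo} a reply of the seller to any mixed strategy.

\begin{lem}\label{le reply}
Let $G$ be bounded by a constant. Fix $q\ge0$, a grid $\pi$ and a mixed strategy $\mu$, and set $I_j:=\min\{i:\theta_i\ge\tau_j\}$. Then there exists an $(\Fc_{\theta_i})_i$-stopping time $S$, with values in $\{0,\dots,n+1\}$, such that
\[
\hat w_0(q)\le q\,\p[S>n]-\sum_jc_j\E^{\Q_j}[\Lambda_j]\,,\quad\text{where }\Lambda_j:=g_{I_j}\1_{\{I_j<S\}}+\ug_S\1_{\{S\le I_j\}}\,.
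\]
\end{lem}

\begin{proof}
For $i\le n$, set
\[
z_i:=\sum_jc_jZ^{\Q_j}_{\theta_i}\1_{\{I_j\ge i\}}\,,\quad z_i':=\sum_jc_jZ^{\Q_j}_{\theta_i}\1_{\{I_j>i\}}\,,\quad u_i:=z_i\hat w_i(q/z_i)\,,\quad u_i':=z_i'w_i(q/z_i')\,.
\]
By convention, $u_i:=q$ if $z_i=0$, $u_i':=q$ if $z_i'=0$, and $u_{n+1}:=q$. These variables are integrable, and $u_0=\hat w_0(q)$. We first show that
\begin{equation}\label{eq s1}
u_i'\le\E[u_{i+1}|\Fc_{\theta_i}]\,.
\end{equation}
Both sides are equal to $q$ on $\{z_i'=0\}$, which covers the case $i=n$. On $\{z_i'>0\}$, we use \eqref{eq paste} with $a_j=c_jZ^{\Q_j}_{\theta_i}\1_{\{I_j>i\}}/z_i'$ to find $\Q\in\Mc$ such that $Z^\Q_{\theta_{i+1}}/Z^\Q_{\theta_i}=z_{i+1}/z_i'$. Then \eqref{eq s1} follows from \eqref{eq algo} at the point $q/z_i'$ and from Bayes' rule.

Next, on $\{z_i>0\}$ and for $p\in[0,1]$, we have, with $0\times\infty=0$,
\[
pq-z_i\big(w_i^\sharp(p)\vee g_i\big)\le pq-z_i'w_i^\sharp(p)-(z_i-z_i')g_i\le u_i'-(z_i-z_i')g_i\,.
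\]
Taking the supremum over $p$ leads to
\begin{equation}\label{eq s2}
u_i\le\big(u_i'-(z_i-z_i')g_i\big)\vee(-z_i\ug_i)\,,
\end{equation}
which also holds on $\{z_i=0\}$. Let $S$ be the first $i\le n$ such that $u_i\le-z_i\ug_i$, and $S:=n+1$ if there is none. By \eqref{eq s1}-\eqref{eq s2}, the sequence $u_i-\sum_{k<i}(z_k-z_k')g_k$, stopped at $S$, is a $\p$-submartingale. Hence
\[
u_0\le\E\Big[q\1_{\{S>n\}}-z_S\ug_S\1_{\{S\le n\}}-\sum_{k<S}(z_k-z_k')g_k\Big]\,.
\]
By the definition of $z$ and $z'$, this is the announced inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
Assertion (a) is contained in Proposition \ref{pr lower}. Replacing $G$ by $G\wedge b$ does not increase $\omega_\pi$. By backward induction, it does not decrease the $\hat w_i$, and so does not increase $v_\pi$. In view of (a) and \eqref{eq trunc}, it is thus enough to prove (b) and (c) when $G$ is bounded by a constant. We fix $q$ and $\mu$, and use the notations of Lemma \ref{le reply}.

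\textbf{1.} Let $\pi$ be deterministic and let $\delta>0$ be smaller than all its steps. If $S=0$, which is a deterministic event, we set $\sigma_\delta:=0$. Otherwise, since $\{S=i\}\in\Fc_{t_i-}$ for $1\le i\le n$, there are $B_i^\delta\in\Fc_{t_i-\delta}$ such that $\p[B_i^\delta\triangle\{S=i\}]\to0$ as $\delta\to0$. We let $\sigma_\delta$ be the first $t_i-\delta$ for which $B_i^\delta$ occurs, and $T$ if there is none. Outside an event whose probability goes to $0$, we have $\sigma_\delta=t_S-\delta$ if $1\le S\le n$, and $\sigma_\delta=T$ if $S>n$. We claim that, outside this event,
\[
G_{\sigma_\delta\wedge\tau_j}\le\Lambda_j+\omega_\pi\,.
\]
This is clear if $S=0$. If $1\le S\le I_j$, it follows from $\sigma_\delta\wedge\tau_j\in(t_{S-1},t_S)$. If $I_j<S$, then $\tau_j\le\sigma_\delta$, and either $\tau_j=t_{I_j}$ or $G_{\tau_j}\le\ug_{I_j}+\omega_\pi\le g_{I_j}+\omega_\pi$. This proves the claim. Letting $\delta\to0$, we deduce from Lemma \ref{le reply} that
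\[
\hat w_0(q)\le\sup_{\sigma\in\Tc}J(q,\mu,\sigma)+\sum_jc_j\E^{\Q_j}[\omega_\pi]\,.
\]
Hence $\hat w_0\le w+\sup_\Q\E^\Q[\omega_\pi]$, and the error bound follows from Theorem \ref{th game}. If $\omega_{\pi_k}\to0$ in probability, we let $k\to\infty$ before taking the infimum over $\mu$. This gives $\limsup\hat w_0(q)\le w(q)$ along $(\pi_k)$, for each $q$. Therefore $\liminf_kv_{\pi_k}\ge w^\sharp=v$, and (b) is proved.

\textbf{2.} We now assume that all martingales are continuous. The cost $\ug_S$ gives the seller some hindsight. We show that it is worthless in the limit by means of a martingale majorant, as in \cite{DK}. The process
\[
R_t:=q\1_{\{t=T\}}-\sum_jc_jZ^{\Q_j}_tG_{t\wedge\tau_j}
\]
is optional, of class (D), and $\E[R_\sigma]=J(q,\mu,\sigma)$. The martingale part $L$ in the Mertens decomposition of its Snell envelope \cite[Appendix I]{DM} satisfies $L\ge R$ and $L_0=\sup_\sigma J(q,\mu,\sigma)$.

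Let $\pi_k$ be obtained by arranging the times $iT/k$, $0\le i\le k$, and the $\tau_j$ in increasing order. Then $\theta_{I_j}=\tau_j$. With $\sigma_k:=\theta_{S\wedge n}\in\Tc$, the $\Lambda_j$ are $\Fc_{\sigma_k}$-measurable, and Lemma \ref{le reply} reads
\[
\hat w_0(q)\le\E[\Xi_k]\,,\quad\text{where }\Xi_k:=q\1_{\{S>n\}}-\sum_jc_jZ^{\Q_j}_{\sigma_k}\Lambda_j\,.
\]
If $S=0$ or $S>n$, then $\Xi_k=R_{\sigma_k}\le L_{\sigma_k}$. Otherwise, we choose, path by path, $s_l\in[\theta_{S-1},\theta_S]$ such that $G_{s_l}\to\ug_S$. We have $\tau_j\le\theta_{S-1}$ if $I_j<S$, and $\tau_j\ge\theta_S$ if $I_j\ge S$. Thus $G_{s_l\wedge\tau_j}\to\Lambda_j$ for all $j$. Since $R_{s_l}\le L_{s_l}$, we obtain in all cases
\[
\Xi_k-L_{\sigma_k}\le\sup_{|s-t|\le T/k}\Big(|L_s-L_t|+\|G\|_\infty\max_j|Z^{\Q_j}_s-Z^{\Q_j}_t|\Big)\,.
\]
The right-hand side goes to $0$ a.s., by continuity. The variables $(\Xi_k-L_{\sigma_k})^+\le q+|L_{\sigma_k}|$ are uniformly integrable, so that $\limsup_k\E[\Xi_k]\le L_0$. As $\mu$ is arbitrary, the infimum of $\hat w_0(q)$ over all grids is at most $w(q)$. Hence $\sup_\pi v_\pi\ge w^\sharp=v$, which proves (c).
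\end{proof}

\section{Appendix}

We collect here the remaining proofs.

\begin{proof}[Well-posedness of \eqref{eq algo}]
Assume that $w_i$ has the stated properties, as $w_n$ does. Since $w_i$ is continuous and $w_i^\sharp$ is non-decreasing, both transforms in the definition of $\hat w_i$ can be computed over the rationals. Thus $\hat w_i(q)$ is $\Fc_{\theta_i}$-measurable. The function $\hat w_i$ is a supremum of affine functions with slopes in $[0,1]$, and $-\ug_i\le\hat w_i(q)\le q$.

We have $\ug_i\le g_{i-1}\wedge g_i$ and $\E^\Q[Z^\Q_{\theta_{i-1}}/Z^\Q_{\theta_i}|\Fc_{\theta_{i-1}}]=1$. The essential infimum in \eqref{eq algo} is therefore well defined for any $\Fc_{\theta_{i-1}}$-measurable $q\ge0$, and lies in $[-g_{i-1},q]$. When $q$ is replaced by $q'\ge q$, it increases by an amount between $0$ and $q'-q$. We define $w_{i-1}$ on the rationals and extend it by continuity. The identity in \eqref{eq algo} then holds for random $q$ with rational values, and for general ones by approximation.
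\end{proof}

\begin{proof}[Proof of Lemma \ref{le super}]
We follow the argument of \cite{BPT,BFO}, which extends that of \cite{K} to irregular payoffs. For $\theta\in\Tc$, set
\[
U(\theta):=\esssup_{\Q\in\Mc,\ \tau\ge\theta}\E^\Q[h(\tau)|\Fc_\theta]\,.
\]
Then $U(0)\le y$, $U(\theta)\ge h(\theta)$, and $U(\theta)=U(\theta')$ on $\{\theta=\theta'\}$. By \eqref{eq paste}, the family on the right-hand side is directed upwards. Monotone convergence and \eqref{eq paste} then give $\E^\Q[U(\theta')|\Fc_\theta]\le U(\theta)$ for $\theta\le\theta'$ and $\Q\in\Mc$. Such a supermartingale system can be aggregated \cite{DL}: there is an optional process $U\ge0$ with $U_\theta=U(\theta)$ for all $\theta\in\Tc$.

By Mertens' theorem \cite[Appendix I]{DM}, applied after stopping $U$ when it exceeds a large constant, $U$ has right limits and
\[
\tilde U_t:=U_t+\sum_{s<t}(U_s-U_{s+})\ge U_t
\]
is a c\`adl\`ag local supermartingale under each $\Q\in\Mc$. The optional decomposition theorem \cite[Theorem 1]{FK} states that such a process is of the form $U_0+\int\nu^\top\ud X-A$, with $A$ non-decreasing and $A_0=0$. We take $Y:=y+\int\nu^\top\ud X\ge U$.
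\end{proof}

\begin{proof}[Proof of Proposition \ref{pr sharp}]
The conditions are sufficient by Theorem \ref{th game} and \cite[Corollary IV.5.7]{RY}. To prove that they are necessary, we fix $\Q\in\Mc$.

\textbf{1.} Assume that $X$ is continuous and that \eqref{C} fails. There are $0<a<b<T$ such that $A:=\{X\text{ is constant on }[a,b]\}$ has positive probability. The events $A_\delta:=\{X\text{ is constant on }[a,b-\delta]\}$, $0<\delta<b-a$, decrease to $A$ as $\delta\downarrow0$. Hence
\[
G_t:=\1_{\{t\le a\}}+2\,\1_A\1_{\{t=b\}}
\]
is a predictable payoff. Let $p:=1-\p[A]/2$, and let $\sigma_\delta:=b-\delta$ on $A_\delta$ and $\sigma_\delta:=T$ elsewhere. Then $G_t+G_{\sigma_\delta\wedge t}\le2$ for all $t$. Averaging $J(q,\mu,T)$ and $J(q,\mu,\sigma_\delta)$, and letting $\delta\to0$, we get $w(q)\ge pq-1$. Thus $w^\sharp(p)\le1$.

If $v(p)\le1$, then for each $\eps>0$ there is $Y\in\Yc(1+\eps)$ such that $E:=A\cap\{Y\succeq G\}$ satisfies $\p[E]\ge\p[A]/2$. On $E$, we have $Y\ge1$ on $[0,a]$ and $Y_a=Y_b\ge2$. The process $Y-1$, stopped at the d\'ebut of $\{Y<1\}$, is a non-negative $\Q$-supermartingale, so that $\Q[E]\le\eps$. This contradicts $\p\ll\Q$. Hence $v(p)>w^\sharp(p)$, and (b) follows.

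\textbf{2.} Assume now that $v=w^\sharp$ for every payoff. It suffices to prove that all martingales are continuous. Indeed, $Z^\Q$ and $Z^\Q X$ are then continuous, hence so is $X$, and Step 1 gives \eqref{C}.

Let $L$ be a bounded martingale, $a>0$ and $\rho:=\inf\{t>0:L_t-L_{t-}>a\}$. Given $s\in(0,T]$, consider the payoff $G_t:=\1_{\{t=\rho\le s\}}$ and set $p_s:=\p[\rho>s]$. If $p_s>0$, the wealth $Y=0$ shows that $v(p_s)=0$, so that $w(q)\ge qp_s$. This inequality also holds if $p_s=0$. Using the buyer's strategy $(\Q,\rho\wedge T)$, we find for each $q>0$ some $\sigma\in\Tc$ with
\[
q\,\p[\sigma=T]-\Q[\rho\le s\wedge\sigma]\ge qp_s-q^2\,.
\]
It satisfies $\Q[\rho\le s\wedge\sigma]\le q+q^2$ and $\p[\sigma=T]\ge p_s-q$. The latter implies that $\p[\sigma<T,\rho>s]\le q+\p[\rho\le s\wedge\sigma]$. Given $n\ge1$ and taking $q$ small, we obtain $\sigma^{s}\in\Tc$ such that, outside an event of probability at most $n^{-3}$,
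\[
\sigma^s<\rho\ \text{ on }\{\rho\le s\}\qquad\text{and}\qquad\sigma^s=T\ \text{ on }\{\rho>s\}\,.
\]
Let $\sigma_n$ be the maximum of $\sigma^s\wedge s$ over $s\in\{T/n,2T/n,\dots,T\}$. Outside an event of probability at most $n^{-2}$, we have $\rho-T/n\le\sigma_n<\rho$ if $\rho\le T$, and $\sigma_n=T$ otherwise. By the Borel-Cantelli lemma and dominated convergence,
\[
0=\lim_n\E[L_{\rho\wedge T}-L_{\sigma_n}]=\E[(L_\rho-L_{\rho-})\1_{\{\rho\le T\}}]\ge a\,\p[\rho\le T]\,.
\]
The same applies to $-L$, so that $L$ is continuous. Doob's maximal inequality extends this to all martingales.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr gap}]
Denote by $\tilde v(p)$ the infimum in the statement, and by $w^\bT$ the function \eqref{eq w} associated to $G\1_\bT$.

\textbf{1.} Let $Y\in\Yc(y)$ and $F_t:=1\wedge\min_{s\le t}Y_s/G_s$, and assume that $r:=\E[F_T]\ge p$. For $u\in(0,1)$, set $\sigma_u:=\inf\{t:F_t<u\}\wedge T$. For all but countably many $u$, we have $F\ne u$ on $\bT$ a.s. As $F$ is continuous, $\sigma_u\in\bT$ then implies $\sigma_u=T$, and
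\[
(G\1_\bT)_{\sigma_u\wedge\tau}\le G_\tau\1_{\{F_\tau\ge u\}}\quad\text{for all }\tau\in\Tc\,.
\]
For the payoff $G\1_\bT$, it follows that
\[
\sup_\sigma J(q,\mu,\sigma)\ge q\,\p[F_T\ge u]-\sum_jc_j\E^{\Q_j}[G_{\tau_j}\1_{\{F_{\tau_j}\ge u\}}]\,.
\]
Integrating in $u$ and using $GF\le Y$, we get $w^\bT(q)\ge qr-y$. We also have $w^\bT\ge0$, hence $w^\bT(q)\ge(p/r)(qr-y)$. By Theorem \ref{th game},
\begin{equation}\label{eq ratio}
v^\bT(p)\le py/r\,.
\end{equation}
In particular, $\sup_\bT v^\bT(p)\le\tilde v(p)$.

\textbf{2.} Conversely, let $y>\sup_\bT v^\bT(p)$ and $\bT_n:=\{iT2^{-n}:1\le i\le2^n\}$. Choose $Y^n\in\Yc(y)$ which dominates $G$ on $\bT_n$ with probability at least $p$. Let $F^n_t$ be the indicator of $\{Y^n\ge G\text{ on }\bT_n\cap[0,t]\}$. Along a subsequence, $F_t^n$ has a weak$^*$ limit $F_t$ in $L^\infty$ for each $t\in\bigcup_k\bT_k$. This new process $F$ is adapted, non-increasing, $[0,1]$-valued, and $\E[F_T]\ge p$.

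If $\tau\in\Tc$ takes its values in $\bT_k$ and $\Q\in\Mc$, then $\E^\Q[(G_\tau\wedge b)F^n_\tau]\le y$ for $n\ge k$ and $b>0$. Letting $n\to\infty$ and then $b\to\infty$ gives $\E^\Q[G_\tau F_\tau]\le y$. Set $\tilde F_t:=F_{t+}$ for $t<T$, and $\tilde F_T:=F_T$. We approximate $\tau\in\Tc$ by the first point of $\bT_k$ strictly after it, or by $T$ if $\tau=T$. Fatou's lemma yields $\E^\Q[G_\tau\tilde F_\tau]\le y$. Lemma \ref{le super} now provides $Y\in\Yc(y)$ with $Y\ge G\tilde F\ge GF_T$ on $[0,T]$. Hence $\tilde v(p)\le y$.

\textbf{3.} Let $\chi:=\min_tG_t/\max_tG_t>0$, and choose $\gamma\in(0,1)$ such that $\p[\chi<\gamma]\le(1-p)/2$. For $y>v(p)$, take $Y\in\Yc(y)$ with $\p[Y\succeq G]\ge p$, and stop it at the d\'ebut $\rho$ of $\{Y<G\}$. By continuity, $Y_\rho=G_\rho$ on $\{\rho<\infty\}$. With the notations of Step 1, we have $F_T\ge\chi$ on this event and $F_T=1$ outside of it. Thus
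\[
1-r\le(1-\gamma)\,\p[\rho<\infty]+\gamma\,\p[\chi<\gamma]\le(1-p)(1-\gamma/2)\,,
\]
that is, $r\ge r_0:=p+\gamma(1-p)/2$. By \eqref{eq ratio}, $\sup_\bT v^\bT(p)\le(p/r_0)\,v(p)$. This is strictly smaller than $v(p)$, since $0<G_0\le v(p)<\infty$.
\end{proof}

\end{document}
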